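\documentclass[12pt,leqno]{amsart}
\usepackage{times,fullpage}
\usepackage{amsmath,amsthm,amsfonts,enumerate}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}{Corollary}[thmintro]
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defin}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rank}{\operatorname{rank}}

\title[The rank of the Nijenhuis tensor]{The rank of the Nijenhuis tensor:\\ an elementary proof of the $h$-principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

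\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $h$-principle of Coelho, Placini and Stelzig for almost complex structures whose Nijenhuis tensor has rank at least $r$ everywhere. One explicit formula takes the place of Gromov's theorem on ample differential relations. On any manifold, compact or not, the argument produces a strong deformation retraction of the formal solutions onto the genuine ones.
\end{abstract}
\maketitle

\section{Introduction}
The failure of an almost complex structure $J$ on a manifold $X$ to be integrable is recorded by its Nijenhuis tensor, which we view as the bundle map
\[
N_J:=\pr^{0,2}\circ\, d\colon A^{1,0}_X\lra A^{0,2}_X.
\]
Coelho, Placini and Stelzig \cite{CPS} discovered that a lower bound on the rank of $N_J$ is a flexible condition: finding and classifying the structures which satisfy it is a problem in homotopy theory. They deduced, for instance, that from dimension $10$ on every almost complex structure can be deformed until $N_J$ has maximal rank everywhere.

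Their proof, which is the only one we know of, takes place in the $1$-jet space of the twistor bundle. They show that the Nijenhuis tensor is a fiberwise holomorphic map on this space, infer that the rank condition is ample, and apply Gromov's $h$-principle for ample relations \cite{Gromov,EM}. A realization theorem of Kruglikov \cite{Kruglikov} then leads back from jets to tensors. The purpose of this note is to give a direct proof, which uses only linear algebra, the chain rule and partitions of unity.

\subsection{The $h$-principle}
Denote by $\cH^{\geq r}$ the space of pairs $(J,N)$ in which $J$ is an almost complex structure on $X$ and $N\colon A^{1,0}_X\to A^{0,2}_X$ is a complex linear bundle map of rank $\geq r$ at every point. Here the types refer to $J$. Manifolds are second countable, sections are smooth, and spaces of sections carry the compact-open $C^\infty$-topology. We prove \cite[Theorem~A]{CPS} in the following sharper form:

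\begin{thmintro}\label{thm: main}
Let $X$ be a manifold and $r$ an integer. The pairs of the form $(J,N_J)$ in $\cH^{\geq r}$ are a strong deformation retract of $\cH^{\geq r}$. In particular, the map
\[
\{J\mid \rank_\C (N_J)_x\geq r~\forall x\in X\}\lra\cH^{\geq r},\qquad J\longmapsto (J,N_J),
\]
is a homotopy equivalence.
\end{thmintro}

The relative and $C^0$-dense versions can be read off from the construction. Fix a Riemannian metric on $X$.

\begin{corintro}\label{cor: relative}
Let $\varepsilon\colon X\to(0,\infty)$ be continuous. The deformation can be chosen so that the path $(J_\sigma,N_\sigma)$ issuing from any $(J,N)$ satisfies $|J_\sigma-J|<\varepsilon$ and is constant on every open set on which $N=N_J$.
\end{corintro}

\subsection{The method and earlier work}
We expand the difference $N_J-N$ in local coordinates and remove its terms one at a time, by adding a small, rapidly oscillating correction to the $(1,0)$-forms. This is convex integration, and the oscillation is given by Theilli\`ere's corrugation formula \cite{Theilliere}. Oscillating frames and coframes also occur in the examples of \cite{CPS} and in those of Sillari and Tomassini \cite{ST} on particular parallelizable manifolds.

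Convex integration requires a family of loops which stay inside the relation, have prescribed averages and contract coherently. Constructing such families is a main part of the proof of Gromov's theorem, see \cite{EM} or the streamlined account in \cite{MvDN}. Our point is that here they can be written down. Each coordinate term has rank at most one, so the rank condition follows from a single scalar condition $1+w\gamma\neq0$ on the loop $\gamma$. We solve it by
\[
\gamma(s,t)=\frac{e^{sw\,h(t)}-1}{w},
\]
where $h$ is one fixed loop of average $1$ all of whose higher powers have average $0$. Then $\gamma(s,\cdot)$ has average exactly $s$, whatever the value of $w$, and the parameter $s$ provides the homotopy.

The entire function $(e^{wz}-1)/w$ is borrowed from Buzzard and Lu \cite[Section~5]{BL}, who used it to dominate complements of graphs of meromorphic functions. The closest precedent for our loops is again in \cite{Theilliere}, where explicit loops modelled on circular arcs are given for codimension one immersions and for totally real immersions. We have not seen the loop $h$, or its combination with the function of Buzzard and Lu, used in this way before. No result from the papers just mentioned is needed below.

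\subsection{Structure of the paper}
Section~\ref{SecTwisted} fixes the notation and Section~\ref{SecProof} contains the proofs of Theorem~\ref{thm: main} and Corollary~\ref{cor: relative}. Section~\ref{SecExample} illustrates the formulae on the $4$-torus.

\section{The $h$-principle}
\subsection{Twisted Nijenhuis tensors}\label{SecTwisted}
We may assume that $X$ has even dimension $2n$, as otherwise all spaces in question are empty. We may also assume $r\geq1$, as otherwise one simply moves $N$ to $N_J$ along a straight line.

Let $A^k_X$ be the bundle of complex $k$-forms and put $E:=\Hom_\C(A^1_X,A^2_X)$. Norms and Hermitian products are induced by the fixed Riemannian metric, and the products are linear in the first argument. We write $\pr_J^{p,q}$ for the projection onto the forms of type $(p,q)$ with respect to $J$. A bundle map $A^{1,0}_X\to A^{0,2}_X$ is regarded as a section of $E$ which vanishes on $A^{0,1}_X$. This does not affect its rank, and it makes $\cH^{\geq r}$ a subspace of the metrizable space $\Gamma(\End TX)\times\Gamma(E)$.

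It is convenient to encode formal solutions by data which keep their meaning when $J$ varies.

\begin{defin}
For an almost complex structure $J$ and any $\Theta\in\Gamma(E)$, the twisted Nijenhuis tensor is
\[
N_{J,\Theta}:=\pr_J^{0,2}\circ\,(d+\Theta)\circ\pr_J^{1,0}=N_J+\pr_J^{0,2}\circ\,\Theta\circ\pr_J^{1,0}.
\]
The pair $(J,\Theta)$ is called admissible if $N_{J,\Theta}$ has rank $\geq r$ at every point.
\end{defin}

Thus $(J,\Theta)\mapsto(J,N_{J,\Theta})$ maps admissible pairs continuously to $\cH^{\geq r}$, and $(J,N)$ is the image of $(J,N-N_J)$. Our task is to deform $\Theta$ to zero through admissible pairs.

\begin{rem}
The topology is left implicit in \cite{CPS}. On a non-compact manifold it cannot be the strong Whitney topology, in which paths are constant outside a compact set. Indeed, if $J$ is the standard structure on $\C^2$ and $N$ is nowhere zero, no such path joins $(J,N)$ to a pair $(J',N_{J'})$.
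\end{rem}

\subsection{Proof of Theorem~\ref{thm: main}}\label{SecProof}
\subsubsection{The loops}
The map $\tau\mapsto t=\tau+\frac12\sin\tau$ is a diffeomorphism of $\R$ which commutes with translation by $2\pi$. Hence
\[
h(t):=4e^{i\tau}
\]
is a smooth $2\pi$-periodic function of $t$. Changing variables, we find
\begin{equation}\label{EqMoments}
\frac1{2\pi}\int_0^{2\pi}h(t)^k\,dt=\frac{4^k}{2\pi}\int_0^{2\pi}e^{ik\tau}\Big(1+\frac12\cos\tau\Big)d\tau=
\begin{cases}1&\mbox{if }k=1\\0&\mbox{if }k\geq2.\end{cases}
\end{equation}

\begin{lem}\label{lem: loops}
Let $N$ and $B$ be linear maps between two finite dimensional Hermitian spaces, with $\rank N\geq r$ and $\rank B\leq1$. For $s\in[0,1]$ and $t\in\R$ set
\[
w:=\frac{\langle\Lambda^r(N+B)-\Lambda^rN,\,\Lambda^rN\rangle}{|\Lambda^rN|^2},\qquad
\gamma(s,t):=\sum_{k\geq1}\frac{w^{k-1}s^kh(t)^k}{k!}.
\]
Then $\gamma$ depends smoothly on $(N,B,s,t)$, vanishes for $s=0$, and satisfies
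\begin{equation}\label{EqLoops}
\frac1{2\pi}\int_0^{2\pi}\gamma(s,t)\,dt=s,\qquad
|\Lambda^r(N+\gamma B)|\geq e^{-4|w|}\,|\Lambda^rN|>0.
\end{equation}
\end{lem}
\begin{proof}
A linear map has rank $\geq r$ exactly when its $r$-th exterior power is non-zero. So $w$ is well defined and smooth in $(N,B)$. The series is an entire function of $w$ and $sh(t)$, which gives smoothness. Its average is $s$ by \eqref{EqMoments}.

Choose a basis of the source in which all vectors but the first lie in $\ker B$. Evaluating on wedge products of basis vectors shows that $\Lambda^r(N+zB)$ is an affine function of $z\in\C$. Therefore
\[
\langle\Lambda^r(N+\gamma B),\,\Lambda^rN\rangle=(1+w\gamma)\,|\Lambda^rN|^2=e^{sw\,h(t)}\,|\Lambda^rN|^2.
\]
Since $|sh|\leq4$, the estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsubsection{Changing one coefficient}
Fix a chart $U\subseteq X$ with real coordinates $x_1,\dots,x_{2n}$ and a compact set $K\subseteq U$. Fix also two of the coordinate functions, say $f$ and $g$, and a coordinate vector field $V$. A function $a\in C^\infty(X,\C)$ supported in $K$ defines a section $\theta$ of $E$, of rank $\leq1$, by
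\begin{equation}\label{EqMonomial}
\theta(\alpha):=a\,\alpha(V)\,df\wedge dg.
\end{equation}
Let $\cP$ be the space of triples $p=(J,\Theta,a)$ with $(J,\Theta)$ admissible and $a$ supported in $K$.

\begin{prop}\label{prop: step}
Let $\delta>0$. To each $p=(J,\Theta,a)\in\cP$ and $s\in[0,1]$ one can assign an almost complex structure $J_s$, continuously in $(p,s)$, such that:
\begin{enumerate}[(a)]
\item The pair $(J_s,\Theta+s\theta)$ is admissible.
\item $J_0=J$, and $J_s=J$ at every point where $a$ vanishes.
\item $|J_s-J|<\delta$ everywhere.
\end{enumerate}
\end{prop}
\begin{proof}
Apply Lemma~\ref{lem: loops} at each point $x\in U$ to
\[
N:=N_{J,\Theta},\qquad B:=\pr_J^{0,2}\circ\,\theta\circ\pr_J^{1,0}
\]
and call the result $\gamma(x,s,t)$. For a constant $\lambda\geq1$ put
\begin{equation}\label{EqCorrugation}
F(x,s,t):=a(x)\int_0^t\big(\gamma(x,s,t')-s\big)\,dt',\qquad
u(x):=\frac1\lambda\,F\big(x,s,\lambda f(x)\big).
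\end{equation}
The function $u$ is supported in $K$ and we extend it by zero to $X$.

In what follows, all estimates are uniform in $x\in K$ and $s\in[0,1]$, and locally uniform in $p\in\cP$. By \eqref{EqLoops}, $F$ is $2\pi$-periodic in $t$. It also depends continuously on $p$ in the $C^\infty$-topology, so $F$ and its $x$-derivatives are bounded. The chain rule gives
\begin{equation}\label{EqDu}
u=O(\lambda^{-1}),\qquad du=a\,(\gamma-s)\,df+O(\lambda^{-1}),
\end{equation}
where from now on $\gamma$ stands for the bounded function $\gamma(x,s,\lambda f(x))$.

Let $G$ be the complex linear endomorphism of $A^1_X$ which commutes with conjugation and acts on the $(1,0)$-forms of $J$ by
\[
G\alpha:=\alpha+u\,\alpha(V)\,dg.
\]
As $G=1+O(\lambda^{-1})$, it is invertible for large $\lambda$. We define $J_s$ through its action on forms, $J_s^*:=GJ^*G^{-1}$, so that its $(1,0)$-forms are the forms $G\alpha$. Then (b) holds because $u(x)=0$ whenever $s=0$ or $a(x)=0$. Moreover
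\begin{equation}\label{EqClose}
J_s=J+O(\lambda^{-1}),\qquad \pr^{0,2}_{J_s}=\pr^{0,2}_J+O(\lambda^{-1}),
\end{equation}
which gives (c) for large $\lambda$.

On the open set $X\setminus K$ the pair $(J,\Theta)$ is unchanged, so (a) only has to be checked on $K$. Let $\alpha$ be one of the forms $\pr_J^{1,0}dx_m$. By \eqref{EqDu} and \eqref{EqMonomial},
\begin{align*}
(d+\Theta+s\theta)(G\alpha)&=(d+\Theta+s\theta)\alpha+\alpha(V)\,du\wedge dg+O(\lambda^{-1})\\
&=(d+\Theta)\alpha+\gamma\,\theta(\alpha)+O(\lambda^{-1}).
\end{align*}
The right hand side is bounded independently of $\lambda$. Apply $\pr^{0,2}_{J_s}$ and use \eqref{EqClose}. Since the $dx_m$ form a frame of $A^1_X$ over $U$, we obtain
\[
N_{J_s,\Theta+s\theta}\circ G\circ\pr_J^{1,0}=N+\gamma B+O(\lambda^{-1}).
\]
The map $N+\gamma B$ is bounded, so the $r$-th exterior power of the right hand side equals $\Lambda^r(N+\gamma B)+O(\lambda^{-1})$. The lower bound in \eqref{EqLoops} is positive, continuous in $(p,x)$ and independent of $\lambda$. Thus for large $\lambda$ the left hand side has rank $\geq r$, and so does its factor $N_{J_s,\Theta+s\theta}$. This proves (a).

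It remains to choose $\lambda$ continuously in $p$. We have shown that $\cP$ is covered by open sets $W_\nu$, with constants $\lambda_\nu$, such that every $\lambda\geq\lambda_\nu$ works for all $p\in W_\nu$ and all $s$. Being metrizable, $\cP$ has a locally finite partition of unity $(\chi_\nu)$ subordinate to this cover. Set $\lambda(p):=\sum_\nu\chi_\nu(p)\lambda_\nu$. This value works for $p$, because it is at least the smallest $\lambda_\nu$ with $\chi_\nu(p)>0$. With this choice $u$, and hence $J_s$, depends continuously on $(p,s)$ in the $C^\infty$-topology.
\end{proof}

\subsubsection{The deformation}
Fix a locally finite smooth partition of unity on $X$, each of whose members has compact support in a chosen chart. Given $(J,N)\in\cH^{\geq r}$, consider the admissible pair $(J,\Theta)$ with $\Theta:=N-N_J$. Multiply $-\Theta$ by the members of the partition of unity and expand in the respective coordinates. This gives a finite or countable sum
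\[
-\Theta=\theta_1+\theta_2+\cdots
\]
of terms of the form \eqref{EqMonomial}. The coefficient $a_k$ of $\theta_k$ depends continuously on $(J,N)$, vanishes wherever $\Theta$ does, and is supported in a compact set $K_k$. The family $(K_k)$ is locally finite. Neither this family nor the data $U,f,g,V$ of the terms depend on $(J,N)$.

Choose any constants $\delta_k>0$. Starting from $(J,\Theta)$, use Proposition~\ref{prop: step} to add the terms $\theta_1,\theta_2,\dots$ to $\Theta$ in turn. The $k$-th step starts at the endpoint of the previous one, uses $\delta=\delta_k$, and runs during the time interval $[1-2^{1-k},1-2^{-k}]$. If the sum is finite, we stay put after the last step. We obtain admissible pairs $(J_\sigma,\Theta_\sigma)$ for $0\leq\sigma<1$, depending continuously on $(J,N,\sigma)$.

By (b), the $k$-th step changes nothing outside $K_k$, and a relatively compact open set $W\subseteq X$ meets only finitely many $K_k$. Hence there is a time $\sigma_W<1$, independent of $(J,N)$, after which $J_\sigma|_W$ is constant and $\Theta_\sigma|_W=0$. The family therefore extends to $\sigma=1$, continuously in the compact-open $C^\infty$-topology, with $\Theta_1=0$. The pair $(J_1,0)$ is admissible because admissibility is a local condition.

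Now put $N_\sigma:=N_{J_\sigma,\Theta_\sigma}$. The pairs $(J_\sigma,N_\sigma)$ define a homotopy $\cH^{\geq r}\times[0,1]\to\cH^{\geq r}$ with
\[
(J_0,N_0)=(J,N),\qquad N_1=N_{J_1}.
\]
If $N=N_J$, then all $a_k$ vanish and the path is constant by (b). So this is a strong deformation retraction. Finally, $J\mapsto(J,N_J)$ is a homeomorphism onto its image, the inverse being the first projection. Theorem~\ref{thm: main} follows.\qed

\begin{proof}[Proof of Corollary~\ref{cor: relative}]
We may discard the terms with $K_k=\emptyset$. Take $\delta_k:=2^{-k}\min_{K_k}\varepsilon$. Only the steps with $x\in K_k$ move $J$ at a point $x$, so (c) gives $|J_\sigma-J|(x)<\varepsilon(x)$. On an open set where $N=N_J$, the tensor $\Theta$ and all the $a_k$ vanish. There $J_\sigma=J$ and $\Theta_\sigma=0$, hence $N_\sigma=N$.
\end{proof}

\subsection{An example}\label{SecExample}
Let $J$ be the standard complex structure on $X=\C^2/(2\pi\Z[i])^2$, let $r=1$, and write $x=\operatorname{Re}z_1$. The pair $(J,\Theta)$ with
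\[
\Theta(\alpha):=\alpha(\partial/\partial z_1)\,dx\wedge d\bar z_2
\]
is admissible. The formulae above make sense for $\theta=-\Theta$, with $a=-1$, $f=x$, $g=\bar z_2$ and $V=\partial/\partial z_1$. We get $B=-N$, $w=-1$ and $\gamma=1-e^{-sh}$. For $\lambda=1$, the structure $J_s$ has the $(1,0)$-forms
\[
\omega_1=dz_1+u\,d\bar z_2,\qquad\omega_2=dz_2,\qquad\mbox{where }\ u=\int_0^x\big(e^{-sh(t)}-1+s\big)\,dt.
\]
The function $u$ is well defined on the torus by \eqref{EqMoments}. In this case there are no error terms:
\[
N_{J_s,(1-s)\Theta}(\omega_1)=\pr^{0,2}_{J_s}\big(e^{-sh(x)}\,dx\wedge d\bar z_2\big)=\tfrac12\,e^{-sh(x)}\,\bar\omega_1\wedge\bar\omega_2.
\]
This never vanishes. So the pairs $(J_s,(1-s)\Theta)$ are admissible, and $J_1$ has a Nijenhuis tensor of maximal rank everywhere.

\end{document}
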